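# A SHORT PROOF THAT VOTER MODEL PERTURBATIONS CONVERGE TO SUPER-BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Cox and Perkins that rescaled voter model perturbations, among them the spatial Lotka–Volterra models, converge to super-Brownian motion with drift. A corrector built from coalescing random walks reduces the theorem to one generator calculation. The argument needs no comparison with biased voter models, no moment bounds and no tightness estimates, and it removes one of the original assumptions on the perturbation.

*AMS subject classifications.* Primary 60K35, 60J68; secondary 60F17.

*Key words and phrases.* Lotka–Volterra, voter model, super-Brownian motion, perturbed test function, coalescing random walk.

**1. Introduction.** In [3], Cox and Perkins proved that a wide class of spin-flip systems close to the voter model converges, after rescaling, to super-Brownian motion with drift. The class contains the Lotka–Volterra models of Neuhauser and Pacala [13], and the result for the voter model itself goes back to [2]. Our purpose is to prove the general theorem of [3] by a shorter route. Section 1.1 recalls the scaling and the Lotka–Volterra results. Section 1.2 states the general theorem, together with the slight extension that we prove, and explains the method. Section 1.3 deduces the other statements from this extension.

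1.1. *Lotka–Volterra models.* For $N\in\mathbb N$, take $M_N\in\mathbb N$ and a random vector $W_N\in(\mathbb Z^d/M_N)\setminus\{0\}$ satisfying the following condition.

(H1) $W_N$ is symmetric, its covariance matrix tends to $\sigma^2I$ for some $\sigma^2\in(0,\infty)$, and $\{|W_N|^2\}$ is uniformly integrable.

Put $\ell_N=M_N\sqrt N$ and $p_N(x)=P(M_NW_N=x)$ for $x\in\mathbb Z^d$. We keep configurations on $\mathbb Z^d$, so our site $x$ is the site $x/\ell_N$ of [3]. A configuration $\xi\in\{0,1\}^{\mathbb Z^d}$ is identified with the set $\{x:\xi(x)=1\}$. Its local densities and empirical measure are

$$f_i^N(x,\xi)=\sum_e p_N(e)\mathbb 1\{\xi(x+e)=i\},\qquad \mu_\xi=\frac1N\sum_{x\in\xi}\delta_{x/\ell_N}.$$

Let $\mathcal M_f(\mathbb R^d)$ be the finite measures on $\mathbb R^d$ with the weak topology. Given a spin-flip system $\xi^N_t$, set $X^N_t=\mu_{\xi^N_t}$, and write $P_N$ for the law of $X^N$ on $D([0,\infty),\mathcal M_f(\mathbb R^d))$. The initial states are subject to

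(H2) $\xi_0^N$ is finite, and $X_0^N\to X_0$ in $\mathcal M_f(\mathbb R^d)$.

*Both* (H1) *and* (H2) *are standing assumptions.*

We write $P^{b,\theta,\sigma^2}_{X_0}$ for the law of super-Brownian motion started at $X_0$ with branching rate $b$, drift $\theta$ and diffusion coefficient $\sigma^2$. This is the unique law of a continuous $\mathcal M_f(\mathbb R^d)$-valued process $X$ for which

$$X_t(\phi)-X_0(\phi)-\int_0^tX_s\Big(\frac{\sigma^2}2\Delta\phi+\theta\phi\Big)ds,\qquad\phi\in C_b^\infty(\mathbb R^d),$$

is a martingale with square function $\int_0^tX_s(b\phi^2)\,ds$ (see Section II.5 of [15]).

The rescaled Lotka–Volterra model with parameters $\alpha_0^N,\alpha_1^N\ge0$ flips

$$\begin{aligned}0\to1&\quad\text{at rate }Nf_1^N(f_0^N+\alpha_0^Nf_1^N)=Nf_1^N+\theta_0^N(f_1^N)^2,\\ 1\to0&\quad\text{at rate }Nf_0^N(f_1^N+\alpha_1^Nf_0^N)=Nf_0^N+\theta_1^N(f_0^N)^2,\end{aligned}\tag{1.1}$$

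where $\theta_i^N=N(\alpha_i^N-1)$. The regime of interest is

(H3) $\theta_i^N\to\theta_i\in\mathbb R$ for $i=0,1$.

Two families of kernels are singled out in [3].

(M1) *Long range models.* $W_N$ is uniform on $((\mathbb Z^d/M_N)\cap[-1,1]^d)\setminus\{0\}$. We require $M_N/\sqrt N\to\infty$ if $d=1$, $M_N^2/\log N\to\infty$ if $d=2$, and $M_N\to\infty$ if $d\ge3$. Here $\sigma^2=1/3$.

(M2) *Fixed kernel models.* $M_N=1$ and $p_N=p$, where $p$ is symmetric and irreducible, has covariance matrix $\sigma^2I$, and satisfies $p(0)=0$.

In case (M2), run coalescing random walks with kernel $p$, and write $x\sim y$ if the walks from $x$ and $y$ ever meet. With $e,e'$ of law $p$, independent of each other and of the walks, set

$$\gamma_e=P(0\not\sim e),\qquad\bar\beta=P(e\sim e',\,0\not\sim e),\qquad\bar\delta=P(0\not\sim e,\,0\not\sim e').$$

THEOREM 1.1 ([3]). *For the rates* (1.1), *conditions* (H3) *and* (M1) *imply* $P_N\Rightarrow P_{X_0}^{2,-\theta_1,1/3}$.

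THEOREM 1.2 ([3]). *For the rates* (1.1) *in $d\ge3$, conditions* (H3) *and* (M2) *imply* $P_N\Rightarrow P_{X_0}^{2\gamma_e,\theta,\sigma^2}$ *with* $\theta=\theta_0\bar\beta-\theta_1\bar\delta$.

1.2. *Voter model perturbations.* Let $P_F$ be the collection of finite subsets of $\mathbb Z^d$. A *voter model perturbation* has flip rates $c_N=Nc_N^v+c_N^*\ge0$, where

$$\begin{aligned}c_N^v(x,\xi)&=\sum_ep_N(e)\mathbb 1\{\xi(x+e)\ne\xi(x)\},\\ c_N^*(x,\xi)&=\sum_{A\in P_F}\mathbb 1\{x+A\subset\xi\}\big[\beta_N(A)(1-\xi(x))+\delta_N(A)\xi(x)\big],\end{aligned}\tag{1.2}$$

and $\beta_N,\delta_N$ are real functions on $P_F$.

*Kernel assumptions.* Let $\{\hat B^{N,x}_t,x\in\mathbb Z^d\}$ be coalescing random walks with jump rate $N$ and kernel $p_N$. For $A\in P_F$, put

$$A_t=\{\hat B_t^{N,a}:a\in A\},\qquad q_N(t)=P(\hat B_t^{N,0}=0).$$

Splitting the walk at time $t/2$ and using symmetry and Cauchy–Schwarz gives

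$$P(\hat B_t^{N,0}=x)\le q_N(t)\qquad\text{for all }x.\tag{1.3}$$

Fix a positive sequence $\varepsilon_N\to0$ and let $\sigma_N(A)=P(|A_{\varepsilon_N}|\le1)$. The kernel conditions are:

(K1) $Nq_N(\varepsilon_N)\to0$.

(K2) $\gamma_N:=\sum_ep_N(e)(1-\sigma_N(\{0,e\}))$ has a limit $\gamma$.

(K3) $\sigma_N(A)$ has a limit $\sigma(A)$ for each $A\in P_F$.

*Perturbation assumptions.* We retain the labels used in [3].

(P1) $\kappa:=\sup_N\sum_A(|A|\vee1)(|\beta_N(A)|+|\delta_N(A)|)<\infty$.

(P2) $\beta_N$ and $\delta_N$ have pointwise limits $\beta$ and $\delta$.

(P3) $\beta_N\sigma_N\to\beta\sigma$ and $\delta_N(\cdot)\sigma_N(\cdot\cup\{0\})\to\delta(\cdot)\sigma(\cdot\cup\{0\})$ in $\ell_1(P_F)$.

(P5) $\beta_N(\varnothing)=0$.

Under (P1) the rates determine a Feller process $\xi^N$, by Theorem B3 of [12].

THEOREM 1.3. *Assume* (K1)–(K3), (P1)–(P3) *and* (P5). *Then* $P_N\Rightarrow P_{X_0}^{2\gamma,\theta,\sigma^2}$, *where*

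$$\theta=\sum_A\beta(A)\sigma(A)-\sum_A(\beta(A)+\delta(A))\sigma(A\cup\{0\}).\tag{1.4}$$

This is Theorem 1.3 of [3] with three hypotheses deleted. Two concern the kernel: that $N\varepsilon_N\to\infty$, and that neighboring walks rarely coalesce during $(\varepsilon_N,t]$. The third is (P4), which asks for a constant $k$ such that $c_N^*(x,\xi)\ge-kf_0^N(x,\xi)$ whenever $\xi(x)=1$.

Conditions (K3), (P2) and (P3) enter only through two consequences. For nonempty $A$, let $r_N(A)=1\wedge\min_{a\in A}|a|/\ell_N$. The consequences are convergence of the drift and locality of births:

(D) $\Theta_N:=\sum_A\beta_N(A)\sigma_N(A)-\sum_A(\beta_N(A)+\delta_N(A))\sigma_N(A\cup\{0\})$ has a limit $\theta\in\mathbb R$.

(L) $\sum_{A\ne\varnothing}|\beta_N(A)|\sigma_N(A)r_N(A)\to0$.

THEOREM 1.4. *Assume* (K1), (K2), (P1), (P5), (D) *and* (L). *Then* $P_N\Rightarrow P_{X_0}^{2\gamma,\theta,\sigma^2}$.

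The difficulty in these theorems is that the drift and variance of $X^N$ involve products of spins at nearby sites, which must be replaced by linear functionals of $X^N$. In [3] this is done along the paths of the process. The system is coupled with a voter model and a biased voter model, which yields moment bounds and a short-time estimate of means. A stopping argument turns the latter into an $L^2$ estimate of time integrals. Tightness, compact containment and identification of the limit points follow. The extensions to two dimensions [4] and to stable kernels [8] have the same general plan. The recent paper [5] also compares with the voter model over short intervals, and refers to [3] for $d\ge3$. For evolutionary games on finite graphs, Chen [1] transfers a limit theorem from the voter model by a change of measure.

We make the replacement in the test function. To the exponent of $e^{-\mu_\xi(\psi)}$ we add an explicit corrector, an integral over coalescing walks run for time $\varepsilon_N$. The voter generator, acting on the corrector, performs the replacement. The perturbation acts negligibly on it, whatever the sign of $c_N^*$, because one flip changes the corrector by only $O(\varepsilon_N/N)$. All errors are then $o(m+m^2)$, where $m$ is the total mass. If $\psi$ is bounded away from zero, the exponential absorbs these powers of $m$. Laplace functionals therefore converge *uniformly over all finite initial states*, and this implies weak convergence of the processes.

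The ingredients are not new. Perturbed test functions go back to Kurtz [9] and to Papanicolaou, Stroock and Varadhan [14], and perturbations of the exponent are used systematically in [7]. Laplace functionals and Feller semigroups are the classical route to superprocess limits of branching systems; see Watanabe [16] and Section 9.4 of [6]. The random walk estimate in Lemma 4.1(c) is a version of the voter model calculation in Section 5 of [3]. What we add is the corrector and the resulting uniform estimate, which as far as we know have not been used for this problem. No result of [3] is assumed. Apart from the construction of spin-flip systems, the proof of Theorem 1.4 quotes only Kurtz's general convergence theorem for Markov processes and the Laplace functional of super-Brownian motion. Both are stated in Section 3.

1.3. *Applications of Theorem* 1.4.

PROOF OF THEOREM 1.3. The sum in (L) is at most

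$$\|\beta_N\sigma_N-\beta\sigma\|_1+\sum_{A\ne\varnothing}|\beta(A)|\sigma(A)r_N(A),$$

which tends to $0$ by (P3) and dominated convergence. In (D), the only sum not covered directly by (P3) is $\sum_A\beta_N(A)\sigma_N(A\cup\{0\})$. Its terms converge by (P2) and (K3). They are dominated by $|\beta_N|\sigma_N$, which converges in $\ell_1$, so we may pass to the limit under the sum. Thus (D) holds with $\theta$ as in (1.4). □

REMARK 1.5. Dropping (P4) does enlarge the class of models. Assume (M2) with $d\ge3$ and $p$ of infinite support. Choose a probability $\rho$ on that support with $\rho/p$ unbounded, and set

$$c_N^*(x,\xi)=-\xi(x)\sum_a\big(\rho(a)\wedge Np(a)\big)(1-\xi(x+a)).$$

Then $c_N\ge0$, $\beta_N=0$, and $\delta_N$ is supported on $\{|A|\le1\}$ and converges in $\ell_1$. Theorem 1.3 applies, while configurations with a single $0$ show that (P4) fails.

PROOF OF THEOREMS 1.1 AND 1.2. Let $e,e'$ have law $p_N$, independently of each other and of the walks. The rates (1.1) have the form (1.2) with

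$$\begin{aligned}\beta_N(A)&=\theta_0^NP(\{e,e'\}=A),\\ \delta_N(A)&=\theta_1^N\big[\mathbb 1\{A=\varnothing\}-2P(\{e\}=A)+P(\{e,e'\}=A)\big].\end{aligned}$$

Conditions (P1) and (P5) are clear, and the sum in (L) is at most $|\theta_0^N|E|W_N|/\sqrt N\to0$. Write $x\sim_Ny$ if $\hat B^{N,x}_{\varepsilon_N}=\hat B^{N,y}_{\varepsilon_N}$. By inclusion–exclusion,

$$\gamma_N=P(0\not\sim_Ne),\qquad\Theta_N=\theta_0^NP(e\sim_Ne',\,0\not\sim_Ne)-\theta_1^NP(0\not\sim_Ne,\,0\not\sim_Ne').\tag{1.5}$$

Under (M2) with $d\ge3$, the local limit theorem gives $q_N(t)\le C(Nt)^{-d/2}$, so (K1) holds with $\varepsilon_N=N^{-1/4}$. Since $N\varepsilon_N\to\infty$, the quantities in (1.5) tend to $\gamma_e$ and $\theta_0\bar\beta-\theta_1\bar\delta$. This proves Theorem 1.2.

Under (M1), we use the random walk bound (Lemma 5.2 of [2])

$$q_N(t)\le e^{-Nt/2}+CM_N^{-d}(1+Nt)^{-d/2}.$$

It gives $Nq_N(t)\to0$ for each $t>0$, so (K1) holds if $\varepsilon_N\le1$ tends to $0$ slowly enough. For $x\ne y$, bound $P(x\sim_Ny)$ by the mean number of jumps into $0$, up to time $1$, of the difference of two independent walks from $x$ and $y$. By (1.3) and $p_N\le M_N^{-d}$, this is at most

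$$\int_0^12N\big(M_N^{-d}\wedge q_N(2t)\big)dt\le\int_0^\infty(M_N^{-d}\wedge e^{-r/2})\,dr+\frac C{M_N^d}\int_0^{2N}\frac{dr}{(1+r)^{d/2}}\to0.$$

Also $P(e=e')\to0$. Hence (1.5) gives $\gamma=1$ and $\theta=-\theta_1$, which proves Theorem 1.1. □

The remaining sections prove Theorem 1.4, whose hypotheses we now assume. Section 2 expresses the drift and variance of $X^N$ in a common form. Section 3 proves the theorem, given the existence of a corrector (Proposition 3.2). Section 4 constructs the corrector.

**2. Construction and generator identities.** From now on $\xi$ ranges over the countable set $P_F$, and $m=|\xi|/N$. A nonempty set has at most $|\xi|$ translates contained in $\xi$. So (P1), (P5) and (1.2) give

$$\sum_xNc_N^v(x,\xi)\le2N^2m,\qquad\sum_x|c_N^*(x,\xi)|\le\kappa Nm.\tag{2.1}$$

Let $\xi^x$ be $\xi$ flipped at $x$, and let $\nabla_xF(\xi)=F(\xi^x)-F(\xi)$. When these differences are bounded, define

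$$L^vF=\sum_xNc_N^v(x,\cdot)\nabla_xF,\qquad L^*F=\sum_xc_N^*(x,\cdot)\nabla_xF,\qquad L=L^v+L^*.$$

The Markov chain on $P_F$ with generator $L$ jumps at rate at most $(2N+\kappa)|\xi|$, and each jump changes $|\xi|$ by one, so it does not explode. It solves the martingale problem for the rates $c_N$, and hence is the process $\xi^N$ (Theorem I.5.2 of [11]).

Suppose $f$ is bounded on $[0,t]\times P_F$ and continuously differentiable in time, and that $(\partial_s+L)f$ is bounded. Applying Dynkin's formula up to the $n$th jump and letting $n\to\infty$ gives

$$|E_\xi f(t,\xi_t^N)-f(0,\xi)|\le t\,\|(\partial_s+L)f\|_\infty.\tag{2.2}$$

For bounded $\phi:\mathbb R^d\to\mathbb R$, nonempty $A\in P_F$, and a summable real function $w$ on $P_F\setminus\{\varnothing\}$, define functions of $\xi$ by

$$\Phi_A(\phi)=\frac1N\sum_x\phi(x/\ell_N)\mathbb 1\{x+A\subset\xi\},\qquad\Phi_w(\phi)=\sum_Aw(A)\Phi_A(\phi).$$

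Counting translates as above, and noting that a given site lies in exactly $|A|$ translates of $A$, we get

$$|\Phi_A(\phi)|\le\|\phi\|_\infty m,\qquad|\nabla_x\Phi_A(\phi)|\le|A|\,\|\phi\|_\infty/N.\tag{2.3}$$

Call a sequence of weights $(w_N)$ *admissible with limit $\lambda$* if

$$\sup_N\sum_A|A||w_N(A)|<\infty,\qquad\sum_Aw_N(A)\sigma_N(A)\to\lambda,\qquad\sum_A|w_N(A)|\sigma_N(A)r_N(A)\to0.\tag{2.4}$$

Finally, let $\mathcal A_N\psi(y)=NE[\psi(y+W_N/\sqrt N)-\psi(y)]$.

PROPOSITION 2.1. *There are admissible sequences $(w_N^1)$ and $(w_N^2)$, with limits $\theta$ and $\gamma$, such that for all bounded $\psi$,*

$$L\mu_\xi(\psi)=\mu_\xi(\mathcal A_N\psi)+\Phi_{w_N^1}(\psi),\tag{2.5}$$

$$\frac1{2N}\sum_xc_N^v(x,\xi)\psi(x/\ell_N)^2=\Phi_{w_N^2}(\psi^2).\tag{2.6}$$

PROOF. Writing $[A]$ for the unit weight at $A$, set

$$\begin{aligned}w_N^1&=\sum_{A\ne\varnothing}\beta_N(A)[A]-\sum_A(\beta_N(A)+\delta_N(A))[A\cup\{0\}],\\ w_N^2&=\sum_ep_N(e)\Big(\tfrac12[\{0\}]+\tfrac12[\{e\}]-[\{0,e\}]\Big).\end{aligned}$$

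We have $\nabla_x\mu_\xi(\psi)=(1-2\xi(x))\psi(x/\ell_N)/N$, and

$$\begin{aligned}(1-2\xi(x))c_N^v(x,\xi)&=\sum_ep_N(e)(\xi(x+e)-\xi(x)),\\ (1-2\xi(x))c_N^*(x,\xi)&=\sum_A\mathbb 1\{x+A\subset\xi\}\big[\beta_N(A)-(\beta_N(A)+\delta_N(A))\xi(x)\big].\end{aligned}$$

Summation by parts and the symmetry of $p_N$ give $L^v\mu_\xi(\psi)=\mu_\xi(\mathcal A_N\psi)$. The second identity and (P5) give $L^*\mu_\xi(\psi)=\Phi_{w_N^1}(\psi)$. This is (2.5). Equation (2.6) follows from

$$\mathbb 1\{\xi(x+e)\ne\xi(x)\}=\xi(x)+\xi(x+e)-2\xi(x)\xi(x+e).$$

To check (2.4), note that $r_N(A)=0$ if $0\in A$. For $w_N^1$ the three conditions follow from (P1), (D) and (L), respectively. For $w_N^2$ the first sum is $3$, the second is $\gamma_N$, and the third is at most $E|W_N|/\sqrt N$. □

**3. Convergence to super-Brownian motion.** We first recall the Laplace functional of the limit. Let $\mathcal B$ consist of the functions $c+h$, where $c$ is a constant and $h\in C^3(\mathbb R^d)$ vanishes at infinity along with its derivatives up to order three. Give $\mathcal B$ the $C_b^3$ norm, and let $\mathcal D=\{\phi\in\mathcal B:\inf\phi>0\}$. For $\phi\in\mathcal D$, the equation

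$$\partial_tu=\frac{\sigma^2}2\Delta u+\theta u-\gamma u^2,\qquad u_0=\phi,\tag{3.1}$$

has a solution with the following properties on each compact time interval:

(U) $t\mapsto u_t$ is continuous in $\mathcal B$ and continuously differentiable in the supremum norm, and $u$ is bounded below by a positive constant.

Indeed, Picard iteration of the integral form of (3.1) in the algebra $\mathcal B$ gives a local solution with this regularity. By the maximum principle, it lies between the spatially constant solutions started at $\inf\phi$ and $\sup\phi$, which stay positive and finite. Gronwall's lemma, applied to the derivatives of orders one, two and three in turn, then excludes blow-up in $\mathcal B$.

Super-Brownian motion with law $P_\mu^{2\gamma,\theta,\sigma^2}$ is a Markov process satisfying

$$E_\mu e^{-X_t(\phi)}=e^{-\mu(u_t)}\tag{3.2}$$

(see [16] and Section II.5 of [15]). We will show that (3.2) holds asymptotically for the particle system, uniformly in the initial state.

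PROPOSITION 3.1. *For every $\phi\in\mathcal D$ and $t\ge0$,*

$$\lim_{N\to\infty}\ \sup_{\xi\in P_F}\big|E_\xi e^{-X_t^N(\phi)}-e^{-\mu_\xi(u_t)}\big|=0.$$

The proof rests on the next result, which is proved in Section 4. Here $\|\phi\|_{\rm Lip}$ is the sum of $\|\phi\|_\infty$ and the Lipschitz constant of $\phi$.

PROPOSITION 3.2. *Let $(w_N)$ be admissible with limit $\lambda$. There are constants $\eta_N\to0$ and linear maps $G_N$, from bounded functions on $\mathbb R^d$ to functions on $P_F$, such that for all $\phi$, $\xi$ and $x$,*

$$|G_N(\phi)|\le\eta_N\|\phi\|_\infty m,\qquad|\nabla_xG_N(\phi)|\le\eta_N\|\phi\|_\infty/N,\tag{3.3}$$

*and, if $\phi$ is Lipschitz,*

$$|\Phi_{w_N}(\phi)+L^vG_N(\phi)-\lambda\mu_\xi(\phi)|\le\eta_N\|\phi\|_{\rm Lip}(m+m^2).\tag{3.4}$$

PROOF OF PROPOSITION 3.1. Let $\psi_s=u_{t-s}$ for $s\in[0,t]$. In this proof $o(h)$ denotes a quantity whose absolute value is at most $h$ times a null sequence that does not depend on $s$, $x$ or $\xi$.

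The second-order Taylor expansion of $\mathcal A_N\psi_s$ has remainder at most $CE[|W_N|^2(1\wedge|W_N|/\sqrt N)]$, by (U). Therefore (H1) gives

$$\Big\|\mathcal A_N\psi_s-\frac{\sigma^2}2\Delta\psi_s\Big\|_\infty=o(1).\tag{3.5}$$

Let $G_N^1,G_N^2$ be the maps that Proposition 3.2 provides for $w_N^1,w_N^2$, and define

$$g_s=G_N^1(\psi_s)-G_N^2(\psi_s^2),\qquad F_s(\xi)=\mu_\xi(\psi_s)+g_s(\xi).$$

By linearity, (3.3) and (U), we have $\partial_sg_s=G_N^1(\dot\psi_s)-G_N^2(2\psi_s\dot\psi_s)$, and

$$g_s=o(m),\qquad\partial_sg_s=o(m),\qquad\nabla_xg_s=o(1/N),\qquad L^*g_s=o(m).\tag{3.6}$$

The last estimate follows from the third and (2.1). By (3.4),

$$\Phi_{w_N^1}(\psi_s)-\Phi_{w_N^2}(\psi_s^2)+L^vg_s=\mu_\xi(\theta\psi_s-\gamma\psi_s^2)+o(m+m^2).\tag{3.7}$$

Since $\nabla_xF_s=\pm\psi_s(x/\ell_N)/N+o(1/N)$,

$$1-e^{-\nabla_xF_s}=\nabla_xF_s-\frac{\psi_s(x/\ell_N)^2}{2N^2}+o(N^{-2}).$$

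Multiply by $c_N(x,\xi)$ and sum over $x$. By (2.1), the error term contributes $o(m)$, and so does the product of $c_N^*$ with the quadratic term. Hence (2.6) yields

$$-e^{F_s}Le^{-F_s}=LF_s-\Phi_{w_N^2}(\psi_s^2)+o(m).$$

Now use (2.5) and (3.6), then (3.5) and (3.7), and finally (3.1):

$$\begin{aligned}-e^{F_s}(\partial_s+L)e^{-F_s}&=\mu_\xi(\dot\psi_s+\mathcal A_N\psi_s)+\Phi_{w_N^1}(\psi_s)-\Phi_{w_N^2}(\psi_s^2)+L^vg_s+o(m)\\ &=\mu_\xi\Big(\dot\psi_s+\frac{\sigma^2}2\Delta\psi_s+\theta\psi_s-\gamma\psi_s^2\Big)+o(m+m^2)\\ &=o(m+m^2).\end{aligned}$$

By (U) there is an $a>0$ with $\psi_s\ge2a$ on $[0,t]$. Then (3.6) gives $F_s\ge am$ for large $N$. As $(m+m^2)e^{-am}$ is bounded, we conclude that

$$(\partial_s+L)e^{-F_s}=o(1),\qquad|e^{-F_s}-e^{-\mu_\xi(\psi_s)}|\le|g_s|e^{-am}=o(1).$$

Apply (2.2) to $f(s,\xi)=e^{-F_s(\xi)}$. Since $\psi_t=\phi$ and $\psi_0=u_t$, the proposition follows. □

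To pass to path space we use the following theorem of Kurtz [10], in the form given in Theorem 4.2.11 of [6].

THEOREM A. *Let $\mathcal E$ be a locally compact separable metric space. Let $Y$ be a cadlag Markov process in $\mathcal E$ whose semigroup $Q_t$ is Feller, that is, acts strongly continuously on $C_0(\mathcal E)$. For each $N$, let $Z^N$ be a time-homogeneous Markov process, given by a transition function on a metric space $\mathcal E_N$. Let $\pi_N:\mathcal E_N\to\mathcal E$ be measurable and such that $\pi_N(Z^N)$ is cadlag. Suppose that $\pi_N(Z_0^N)\Rightarrow Y_0$ and that, for all $f\in C_0(\mathcal E)$ and $t\ge0$,*

$$\sup_{z\in\mathcal E_N}\big|E_zf(\pi_N(Z_t^N))-Q_tf(\pi_N(z))\big|\to0.\tag{3.8}$$

*Then $\pi_N(Z^N)\Rightarrow Y$ in $D([0,\infty),\mathcal E)$.*

PROOF OF THEOREM 1.4. Let $\mathcal E$ be the space of finite measures on the one-point compactification $\mathbb R^d\cup\{\infty\}$, with the weak topology. It is separable and metrizable, and it is locally compact because the sets $\{\mu:\mu(\mathbf 1)\le K\}$ are compact.

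For $\phi\in\mathcal D$, the function $e_\phi(\mu)=e^{-\mu(\phi)}$ lies in $C_0(\mathcal E)$, since $\inf\phi>0$. These functions are closed under multiplication, separate points and vanish nowhere. By the Stone–Weierstrass theorem, their span is dense in $C_0(\mathcal E)$.

Extend super-Brownian motion to $\mathcal E$ by letting the mass at $\infty$ evolve as the total mass of an independent super-Brownian motion with the same parameters. Since $u_t(\infty)$ is the spatially constant solution of (3.1) started at $\phi(\infty)$, formula (3.2) remains true. Thus the extended semigroup satisfies $Q_te_\phi=e_{u_t}$. By (U), $e_{u_t}$ lies in $C_0(\mathcal E)$ and tends uniformly to $e_\phi$ as $t\to0$. By density, $Q_t$ is Feller.

Take $\mathcal E_N=P_F$ with the discrete metric, $Z^N=\xi^N$ and $\pi_N(\xi)=\mu_\xi$. Proposition 3.1 is (3.8) for $f=e_\phi$, and density extends it to all $f\in C_0(\mathcal E)$. By (H2) and Theorem A, $X^N$ converges weakly in $D([0,\infty),\mathcal E)$ to the extended process started at $X_0$. As $X_0(\{\infty\})=0$, this process has law $P_{X_0}^{2\gamma,\theta,\sigma^2}$.

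Finally, $\mathcal M_f(\mathbb R^d)$ is a topological subspace of $\mathcal E$, because vague convergence together with convergence of total mass is weak convergence. The same is then true of the two Skorohod spaces. The processes $X^N$ and their limit all have paths in the smaller space, so the portmanteau criterion for open sets gives weak convergence there. □

**4. The corrector.** For nonempty $A\in P_F$ and bounded $\phi$, define

$$G_A(\phi)=\int_0^{\varepsilon_N}E\,\Phi_{A_s}(\phi)\,ds.$$

Throughout this section $\xi$ is a fixed finite configuration, and expectations refer only to the coalescing walks.

LEMMA 4.1. (a) $|G_A(\phi)|\le\varepsilon_N\|\phi\|_\infty m$ *and* $|\nabla_xG_A(\phi)|\le\varepsilon_N|A|\,\|\phi\|_\infty/N$.

(b) $\Phi_A(\phi)+L^vG_A(\phi)=E\,\Phi_{A_{\varepsilon_N}}(\phi)$.

(c) *If $\phi$ is Lipschitz, then*

$$\begin{aligned}|E\,\Phi_{A_{\varepsilon_N}}(\phi)-\sigma_N(A)\mu_\xi(\phi)|\le{}&2\|\phi\|_{\rm Lip}\big[\sigma_N(A)r_N(A)+(\varepsilon_NE|W_N|^2)^{1/2}\big]m\\ &+\|\phi\|_\infty|A|\,Nq_N(\varepsilon_N)\,m^2.\end{aligned}$$

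PROOF. Write $\varepsilon=\varepsilon_N$.

(a) This follows from (2.3), since $1\le|A_s|\le|A|$.

(b) We use voter model duality at the level of generators. Under $L^v$, each site $y$ copies the spin at $y+e$ at rate $Np_N(e)$. This affects $\mathbb 1\{x+A\subset\xi\}$ only if $y=x+a$ for some $a\in A$. In that case the effect is to replace $A$ by $(A\setminus\{a\})\cup\{a+e\}$. Therefore

$$L^v\Phi_A(\phi)=\sum_{a\in A}\sum_eNp_N(e)\big[\Phi_{(A\setminus\{a\})\cup\{a+e\}}(\phi)-\Phi_A(\phi)\big].$$

The right side is the generator of the chain $(A_s)$ applied to the bounded function $A\mapsto\Phi_A(\phi)$. That chain jumps at rate at most $N|A|$, so

$$E\,\Phi_{A_\varepsilon}(\phi)-\Phi_A(\phi)=\int_0^\varepsilon E\,L^v\Phi_{A_s}(\phi)\,ds=L^vG_A(\phi).$$

The last step is Fubini's theorem, justified by (2.1) and (2.3).

(c) Let $a$ be a point of $A$ nearest the origin, and put $Z=\hat B_\varepsilon^{N,a}/\ell_N$. The event $\{|A_\varepsilon|=1\}$ has probability $\sigma_N(A)$. On this event $\Phi_{A_\varepsilon}(\phi)=\mu_\xi(\phi(\cdot-Z))$, and so

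$$|\Phi_{A_\varepsilon}(\phi)-\mu_\xi(\phi)|\le2\|\phi\|_{\rm Lip}(1\wedge|Z|)\,m\le2\|\phi\|_{\rm Lip}\big(r_N(A)+|Z-a/\ell_N|\big)m.$$

Since $E|Z-a/\ell_N|^2=\varepsilon E|W_N|^2$, integrating over this event gives the first term in (c).

On $\{|A_\varepsilon|\ge2\}$, there is a $b\in A$ with $D_b:=\hat B_\varepsilon^{N,b}-\hat B_\varepsilon^{N,a}\ne0$. Distinct translates of $A_\varepsilon$ contained in $\xi$ then give distinct pairs $(y,z)\in\xi\times\xi$ with $z-y=D_b$. So on this event

$$|\Phi_{A_\varepsilon}(\phi)|\le\frac{\|\phi\|_\infty}N\sum_{b\in A\setminus\{a\}}\ \sum_{y,z\in\xi,\ y\ne z}\mathbb 1\{D_b=z-y\}.$$

The walks from $a$ and $b$ are independent until they meet, and their difference is $0$ afterward. Hence, for $v\ne0$, $P(D_b=v)$ is at most the corresponding probability for independent walks. Conditioning on one of those walks and using (1.3) bounds this by $q_N(\varepsilon)$. There are at most $N^2m^2$ pairs $(y,z)$, and the second term in (c) follows. □

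PROOF OF PROPOSITION 3.2. Let $K=\sup_N\sum_A|A||w_N(A)|$, and define

$$G_N(\phi)=\sum_Aw_N(A)G_A(\phi).$$

By Lemma 4.1(a) and (2.1), the series converges absolutely and $L^v$ may be applied term by term. Summing the three parts of the lemma over $A$ gives (3.3) and (3.4) with

$$\begin{aligned}\eta_N={}&K\big[\varepsilon_N+2(\varepsilon_NE|W_N|^2)^{1/2}+Nq_N(\varepsilon_N)\big]\\ &+2\sum_A|w_N(A)|\sigma_N(A)r_N(A)+\Big|\sum_Aw_N(A)\sigma_N(A)-\lambda\Big|.\end{aligned}$$

This tends to $0$ by (H1), (K1) and (2.4). □
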